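# Matching offline power in online FDR control via stationarity and the maximal ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing online false discovery rate (FDR) procedures for unknown dependence spread a fixed budget over an infinite stream, and their power decays to zero. We show that stationarity of the null e-values removes this decay, with no mixing, independence or positive dependence condition. Let $\lambda_*$ solve $\lambda_*(1+\log(1/\lambda_*))=\delta$. For each $\lambda<\lambda_*$, we give a procedure that controls the FDR at level $\delta$ at all times. On every stationary ergodic stream, it misses only boundedly many of the discoveries that offline e-BH makes at level $\lambda$. No procedure does so for $\lambda>\lambda_*$. For the stronger SupFDR criterion, the same constant is optimal when the mean e-value is large, while over all streams the best level has order $\delta/\log^2(1/\delta)$. Each decision takes constant time.

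## 1 Introduction

A system that screens a time series for anomalies tests one hypothesis after another, and it must act on each result before it sees the next. Its test statistics are dependent in ways that are hard to model: residuals have long memory, volatility clusters, and latent factors persist. Such a system needs an error guarantee that does not rest on a model of this dependence. It also needs to keep making discoveries, however long it runs.

This is a problem of online multiple testing (Foster and Stine, 2008). Hypothesis $H_t$ arrives at time $t$ with an e-value $E_t\in[0,\infty)$. Writing $\mathcal N$ for the set of true nulls, we have $\mathbb E[E_t]\le1$ for $t\in\mathcal N$. A procedure decides on $H_t$ using $E_1,\dots,E_t$ and, if it is randomized, coins that are independent of everything else. Its discoveries up to time $t$ form the set $R_t\subseteq[t]:=\{1,\dots,t\}$.

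**Error metrics.** Let $\mathrm{FDP}_S(R):=|S\cap R|/(|R|\vee1)$. We consider the criteria of Javanmard and Montanari (2018) and Fischer, Xu and Ramdas (2025), respectively:
$$
\mathrm{onlineFDR}:=\sup_t\mathbb E[\mathrm{FDP}_{\mathcal N}(R_t)],\qquad \mathrm{SupFDR}:=\mathbb E\Big[\sup_t\mathrm{FDP}_{\mathcal N}(R_t)\Big].
$$
The second is at least the first. The target level is $\delta\in(0,1)$.

**The current cost of dependence.** With independent p-values, LORD and its successors can sustain a positive rate of discoveries. Under unknown dependence, the standard method is e-LOND (Xu and Ramdas, 2024), which Xu, Fischer and Ramdas (2026) improved through e-closure and through donation. All three rely on a summable sequence of weights. As we show below, they reject a vanishing fraction of the hypotheses even on i.i.d. streams. The offline e-BH procedure (Wang and Ramdas, 2022) is also valid under unknown dependence, and has no such decay. What must be assumed for an online procedure to match it, and at what price?

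**Contributions.** We show that stationarity is enough, and we determine the price. Define
$$
\varphi(c):=\int_0^1\min\{1,c/u\}\,du,
$$
which equals $c(1+\log(1/c))$ for $0<c\le1$. Let $\lambda_*=\lambda_*(\delta)$ solve $\varphi(\lambda_*)=\delta$. For example, $\lambda_*(0.1)\approx0.020$.

1. *Finite-sample control under stationarity alone.* We build test levels with no summability constraint. They are valid whenever the null e-values are dominated by a stationary sequence of mean at most one. The non-null e-values and the positions of the nulls are arbitrary.
2. *Offline power.* On every stationary ergodic stream, a randomized version makes all but boundedly many of the discoveries of e-BH at a prescribed level $\lambda<\lambda_*$, while controlling onlineFDR at $\delta$. We say that it *tracks* level $\lambda$. SupFDR versions are also given.
3. *Matching lower bounds.* The constant $\lambda_*$ cannot be improved. Tracking on all streams under SupFDR control costs one further factor of $\log(1/\delta)$, so the two error metrics differ in the power they permit.

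| Guarantee | Stationary ergodic streams covered | Supremum of levels that can be tracked |
|---|---|---|
| onlineFDR $\le\delta$ | all | $\lambda_*(\delta)$ |
| SupFDR $\le\delta$ | those with large enough mean | $\lambda_*(\delta)$ |
| SupFDR $\le\delta$ | all | $\Theta(\delta/\log^2(1/\delta))$ as $\delta\to0$ |

*Table 1: Summary of Theorems 7–9. No level in the table depends on the length of the stream or on the strength of the dependence.*

Longer proofs are in Appendix A.

## 2 E-value procedures under stationarity

Fix weights $\gamma_t\ge0$ with $\sum_t\gamma_t\le1$. The e-LOND procedure rejects $H_t$ when $E_t\ge[\delta\gamma_t(|R_{t-1}|+1)]^{-1}$. The constructions of Xu, Fischer and Ramdas (2026) ensure that, for every $S\subseteq[t]$,
$$
\mathrm{FDP}_S(R_t)\le\delta\sum_{i\in S}\gamma_{|S\cap[i]|}E_i
\quad\text{or}\quad
\mathrm{FDP}_S(R_t)\le\delta\Big(\sum_{i\in S}\gamma_iE_i+\sum_{i\in[t]\setminus S}\gamma_i\Big). \tag{1}
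$$
The first bound holds for closed e-LOND, and the second for e-LOND and donation e-LOND. Either one forces the discovery rate to zero.

**Proposition 1.** *On a stationary ergodic stream with $\mathbb P(E_1\le1)>0$, each of these three procedures has $|R_t|/t\to0$ almost surely, for every choice of weights.*

The proof is in Appendix A.1. We next state our assumption and our benchmark.

**Definition 2.**

(i) The nulls are *stationarily dominated* if there is a stationary sequence $(Z_t)$ with $Z_t\ge0$, $\mathbb E[Z_1]\le1$, and $E_t\le Z_t$ for all $t\in\mathcal N$.

(ii) Let $R_t^\lambda$ be the e-BH discovery set at level $\lambda$ for the first $t$ hypotheses. This is the largest $R\subseteq[t]$ such that $E_i\ge t/(\lambda|R|)$ for all $i\in R$. A procedure *tracks level $\lambda$* on a stream if $\sup_t|R_t^\lambda\setminus R_t|<\infty$ almost surely.

In (i), the sequence $(Z_t)$ need not be ergodic. The non-null e-values, and even the set $\mathcal N$, may depend on it in any way. For example, let $X_t=\mu_t+\varepsilon_t$, where the noise is stationary with $N(0,1)$ marginals, and test $\mu_t\le0$ with $E_t=e^{\mu X_t-\mu^2/2}$ for some $\mu>0$. Then (i) holds with $Z_t=e^{\mu\varepsilon_t-\mu^2/2}$. This includes the simulation model of Xu, Fischer and Ramdas (2026).

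The benchmark in (ii) has hindsight. It is recomputed at each $t$ and may withdraw earlier discoveries.

### 2.1 Test levels from the maximal ergodic theorem

Let $M:=\sup_t(Z_1+\dots+Z_t)/t$. The maximal ergodic theorem (Wiener, 1939) states that $\mathbb P(M>x)\le\mathbb E[Z_1]/x$ for every nonnegative stationary sequence and every $x>0$. Integrating this bound gives
$$
\mathbb E[\min\{1,cM\}]\le\varphi(c)\qquad\text{for all }c>0. \tag{2}
$$

The variable $M$ controls averages that start at time one. It does not prevent a short run of large null e-values at a moment when the procedure has just raised its level. We therefore charge for each increase in the level as if it had been in force since time one.

Fix $\eta\in(0,1/4]$. Put $n_0=0$, $n_1=1$ and $n_{k+1}=\lceil(1+\eta)n_k\rceil$. The $k$th *epoch* is $I_k:=\{n_{k-1}+1,\dots,n_k\}$, of length $\ell_k$. Throughout $I_k$ we use a constant test level $\alpha_t=a_k$.

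Hypothesis $t$ will be rejected with a probability $x_t\le\min\{1,\alpha_tE_t\}$. Write $S_t:=x_1+\dots+x_t$. Given $w_0>0$ and a nondecreasing function $w$ with $w(0)=0$, define the budget and its increments by
$$
B_0:=0,\qquad B_k:=\frac{k}{k+1}w_0+w(S_{n_{k-1}}),\qquad\Delta_k:=B_k-B_{k-1}>0.
$$
Starting from $a_0=0$, let $a_k>0$ be the solution of
$$
\ell_ka_k+n_{k-1}(a_k-a_{k-1})_+=\Delta_k. \tag{3}
$$
The first term pays for the coming epoch, and the second pays for an increase. Explicitly,
$$
a_k=\min\Big\{\frac{\Delta_k}{\ell_k},\ \frac{\Delta_k+n_{k-1}a_{k-1}}{n_k}\Big\}.
$$

**Lemma 3.** *Under stationary domination, almost surely,*
$$
\nu_t:=\sum_{i\in\mathcal N\cap[t]}x_i\le M\big(w_0+w(S_{t-1})\big)\qquad\text{for all }t.
$$

*Proof.* Let $D_n:=Mn-(Z_1+\dots+Z_n)$, so that $0\le D_n\le Mn$. For $t\in I_k$, summation by parts gives
$$
\nu_t\le\sum_{j\le k}a_j\sum_{i\in I_j}Z_i
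=\sum_{j\le k}\big[M\ell_ja_j+(a_j-a_{j-1})D_{n_{j-1}}\big]-a_kD_{n_k}.
$$
By (3), the $j$th bracket is at most $M\Delta_j$. Hence $\nu_t\le MB_k$. Finally, $B_k\le w_0+w(S_{t-1})$ because $n_{k-1}\le t-1$. ∎

The simplest use of the lemma needs no randomization.

**Theorem 4.** *Take $w_0=\lambda$ and $w(s)=\lambda s$, and reject $H_t$ when $E_t\ge1/\alpha_t$. Under stationary domination, $\sup_t\mathrm{FDP}_{\mathcal N}(R_t)\le\lambda M$. In particular, $\mathrm{SupFDR}\le\varphi(\lambda)$.*

*Proof.* Here $x_t$ is the rejection indicator and $S_t=|R_t|$. At a rejection time, Lemma 3 gives $|\mathcal N\cap R_t|\le\lambda M(1+|R_{t-1}|)=\lambda M|R_t|$. The FDP changes only at such times. Now apply (2). ∎

### 2.2 Sustaining discoveries via randomization

The rule in Theorem 4 can stall. If the e-values are bounded and the first several are zero, its level falls too low for it ever to reject. We remedy this with stochastic rounding (Xu and Ramdas, 2023). The budget is credited with the rejection *probability*, whether or not the rejection occurs. This lets the level recover from an arbitrarily small value.

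Choose $0<\beta\le\lambda$ and $K\ge1$, and set
$$
w_0=\eta\beta,\qquad w(s)=\beta(s\wedge K)+\lambda(s-K)_+,\qquad x_t=\min\{\alpha_tE_t,\ 1,\ \eta(1+S_{t-1})\}. \tag{4}
$$
The *randomized rule* rejects $H_t$ when $U_t\le x_t$, where the $U_t$ are independent uniform coins. The cap $\eta(1+S_{t-1})$ and the initial slope $\beta$ limit the effect of the coins while discoveries are few. The levels depend on the e-values only.

**Theorem 5.** *Under stationary domination, the randomized rule satisfies*
$$
\mathrm{onlineFDR}\le\varphi\big((1+3\eta)\lambda\big),
$$
$$
\mathrm{SupFDR}\le\varphi\big((1+5\eta)\lambda\big)+\varphi\big(2\beta(1+\log K)\big)+\frac4{\eta^2K}.
$$

The proof is in Appendix A.2.

To describe power on a stationary stream, put $g(a):=\mathbb E[\min\{1,aE_1\}]$. Let $\rho(\lambda)$ be the largest $r\in[0,1]$ with $g(\lambda r)\ge r$. By continuity, $g(\lambda\rho(\lambda))=\rho(\lambda)$.

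**Theorem 6.** *Let the stream be stationary and ergodic, with $\beta\,\mathbb E[E_1]>1+\eta$. The mean may be infinite.*

*(i) If $\lambda g(a)>(1+\eta)a$, then almost surely $x_t\ge\min\{1,aE_t\}$ for all large $t$.*

*(ii) For every $\lambda_0<\lambda/(1+\eta)$, the randomized rule tracks level $\lambda_0$, and $\liminf_t|R_t|/t\ge\rho(\lambda_0)$ almost surely.*

*When $\beta=\lambda$, part (ii) holds with no condition on the mean.*

The proof is in Appendix A.3. Together, these two theorems give our main result.

**Theorem 7.** *Each procedure below has the stated error guarantee whenever the nulls are stationarily dominated.*

*(a) For every $\lambda_0<\lambda_*(\delta)$, there is a procedure with $\mathrm{onlineFDR}\le\delta$ that tracks level $\lambda_0$ on every stationary ergodic stream.*

*(b) For every $\lambda_0<\lambda_*(\delta)$, there are a finite constant $m_0$ and a procedure with $\mathrm{SupFDR}\le\delta$ that tracks level $\lambda_0$ on every stationary ergodic stream with $\mathbb E[E_1]>m_0$.*

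*(c) For every $\lambda_0\le1/4$, there is a procedure with $\mathrm{SupFDR}\le C\lambda_0\log^2(1/\lambda_0)$ that tracks level $\lambda_0$ on every stationary ergodic stream. Here $C$ is an absolute constant.*

*Proof.* For (a) and (b), put $\lambda=(1+2\eta)\lambda_0$, with $\eta$ so small that $\varphi((1+5\eta)\lambda)<\delta$. For (a), take $\beta=\lambda$. For (b), take $K$ large and then $\beta$ small, so that the SupFDR bound of Theorem 5 is at most $\delta$, and put $m_0=(1+\eta)/\beta$.

For (c), take $\eta=1/4$, $\beta=\lambda=2\lambda_0$ and $K=1/\lambda$. Since $\varphi(c)\le c(1+\log(1/\lambda))$ for $c\ge\lambda$, the SupFDR bound is $O(\lambda\log^2(1/\lambda))$. In each case, tracking follows from Theorem 6. ∎

**Computation.** Both rules store only $S_t$ and the current epoch's index, endpoint, level and budget. Each decision takes $O(1)$ arithmetic operations.

## 3 Optimality

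The lower bounds apply to all online procedures, including randomized ones. The first two need only a restricted form of our assumption. Call a model *exactly stationary* if $\mathcal N$ is deterministic and $E_t=Z_t$ on $\mathcal N$, with $(Z_t)$ as in Definition 2.

**Theorem 8.** *Let $\lambda_*(\delta)<\lambda<1$. There is an i.i.d. stream with infinite mean that has the following property. Any procedure for which $|R_t^\lambda\setminus R_t|=o(t)$ almost surely on this stream has $\mathrm{onlineFDR}>\delta$ in some exactly stationary model.*

Thus the constant in Theorem 7(a) and (b) is optimal. The proof, in Appendix A.4, hides a burst of large null e-values inside a stream that looks i.i.d. Stationarity makes the start of the burst random, and averaging over it produces $\varphi$.

The condition on the mean in Theorem 7(b) cannot be dropped.

**Theorem 9.** *Let $\lambda\le1/4$. Consider the i.i.d. stream in which $E_t=8/\lambda$ with probability $1/4$ and $E_t=0$ otherwise. Any procedure that almost surely makes infinitely many discoveries on this stream has*
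$$
\mathrm{SupFDR}\ge\lambda\log^2(1/\lambda)/250
$$
*in some exactly stationary model.*

The proof is in Appendix A.5. On this stream, $R_t^\lambda$ eventually contains every positive entry, so tracking level $\lambda$ requires infinitely many discoveries. Tracking a level also implies tracking all smaller levels. Theorems 7(c) and 9 therefore give the last row of Table 1.

These two results concern particular streams and the e-BH benchmark. The next one limits the discovery rate on every stream. Its proof uses a random null set, which Definition 2 permits.

**Proposition 10.** *Suppose a procedure has $\mathrm{SupFDR}\le\delta$ whenever the nulls are stationarily dominated. Suppose also that $|R_t|/t$ converges almost surely to a constant $r$ on some stationary ergodic stream. Then*
$$
r\le\frac{\rho(\lambda)}{1-\delta/\varphi(\lambda)}\qquad\text{for every }\lambda\in(\lambda_*(\delta),1).
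$$

The proof is in Appendix A.6. For instance, when $\delta<1/2$ the rate is at most $2\rho(\lambda_*(2\delta))$. The function $\rho$ is the one that gives our own rate in Theorem 6.

## 4 P-value procedures

A calibrator that does not change with time preserves stationarity. We use
$$
f(p):=\frac{2}{p\log^2(e^2/p)},
$$
which is decreasing on $(0,1]$ and integrates to one. Suppose the null p-values are bounded below by a stationary sequence of valid p-values. Then the e-values $f(P_t)$ are stationarily dominated, and Theorem 7 applies. For Gaussian shifts, the condition on the mean holds automatically.

**Corollary 11.** *Let $X_t=\mu_t+\varepsilon_t$, where $(\varepsilon_t)$ is stationary with $N(0,1)$ marginals. Test $\mu_t\le0$ by applying the procedure of Theorem 7(b) to $E_t=f(1-\Phi(X_t))$. Then $\mathrm{SupFDR}\le\delta$ for every sequence $(\mu_t)$.*

*Suppose further that $(\mu_t,\varepsilon_t)$ is stationary and ergodic, and that $\mu_1$ is independent of $\varepsilon_1$ and equals some $\mu>0$ with positive probability. Then almost surely $\liminf_t|R_t\setminus\mathcal N|/t>0$.*

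*Proof.* For validity, take $Z_t=f(1-\Phi(\varepsilon_t))$.

Under a shift of $\mu$, the p-value has density $e^{\mu z-\mu^2/2}$ at $p=1-\Phi(z)$. Put $u=\log(e^2/p)$. Then $z\sim\sqrt{2u}$ as $u\to\infty$, so the mean of $f$ under this shift is $\int_2^\infty2u^{-2}e^{\mu z-\mu^2/2}\,du=\infty$.

Hence $g(a)/a\to\infty$ as $a\downarrow0$. By Theorem 6(i), there is an $a>0$ such that every $E_t\ge1/a$ is eventually rejected. Non-nulls of this size have positive frequency by the ergodic theorem. ∎

## 5 Extensions

The same arguments cover three further settings.

1. **Departures from stationarity.** The validity proofs use $(Z_t)$ only through $M$. If $\mathbb P(M>x)\le\kappa/x$ for all $x$, they hold with each $\varphi(c)$ replaced by $\varphi(\kappa c)$. Assume $\mathbb E[Z_t]\le1$ for all $t$, and let $h_n:=\sum_{i\le n}1/i$.
   - With $m$ stationary segments and unknown deterministic change points, $\kappa=m$. Each running average is a convex combination of running averages within the segments.
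   - Under arbitrary dependence up to a horizon $T$, $\kappa=h_T$. Each running average is at most $\sum_{i\le T}Z_i/i$.
   - For seasonal noise, whose law is invariant under a shift by $p$, $\kappa=h_p+2$. Use the previous bound for $t\le p$. Later running averages are at most twice the maximal average over whole periods.

2. **Delayed decisions.** The proof of Theorem 8 uses only that the sets $R_t$ are nested and depend on the past. So $\lambda_*$ remains optimal in the acceptance-to-rejection model of Fischer, Xu and Ramdas (2025), where old hypotheses may be rejected later.

3. **Mixing at an unknown rate.** In that proof, redraw the phase of the bursts with probability $T^{-2}$ at each step. The null e-values are then driven by an irreducible aperiodic finite Markov chain, and their law on $[T]$ changes by at most $1/T$ in total variation. So assuming geometric mixing, without a known rate, does not improve $\lambda_*$.

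## 6 Related work

The closest work is that of Xu, Fischer and Ramdas (2026). Their procedures are valid under arbitrary dependence, which is a weaker assumption than ours. Our procedures do not dominate theirs on short streams. The gain is a positive discovery rate on long ones. De Heide (2026) studies e-closure for online hypotheses with anytime-valid evidence, and Sun and Wang (2026) study admissibility of FDR procedures based on e-values.

Earning a testing budget from discoveries goes back to Foster and Stine (2008), Javanmard and Montanari (2018) and Ramdas et al. (2017). Time-uniform FDP bounds under independence or conditional validity are due to Katsevich and Ramdas (2020) and Xu and Ramdas (2022). We use their exponential supermartingale method to handle the coins. Zrnic, Ramdas and Jordan (2021) and Fisher (2024) treat local dependence with known lags. Hao et al. (2026) study cold starts and the limits of deterministic rules in a regret formulation. To our knowledge, no earlier procedure has finite-sample online FDR control and a positive discovery rate under stationarity alone.

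**Maximal inequalities in testing.** Ramdas and Manole (2023) and Gasparin, Wang and Ramdas (2025) use the maximal inequality for exchangeable averages to combine evidence on a single hypothesis. The function $\varphi$ appears in the FDR-linking theorem of Su (2018) and in SupFDR bounds of Fischer, Xu and Ramdas (2025), both under positive dependence of the null p-values. Our lower bounds adapt the classical extremal examples for the Hardy–Littlewood and Doob maximal inequalities.

## 7 Conclusion

Under stationarity, an online procedure can match offline e-BH at a level smaller by the factor $1+\log(1/\lambda_*)$, and no smaller factor is possible. The error guarantees hold in finite samples. The power guarantees are asymptotic, as they must be when convergence in the ergodic theorem can be arbitrarily slow.

We have not settled the boundary case $\lambda=\lambda_*$ or the sharp constant in the last row of Table 1. The constants in the randomized SupFDR bound are conservative, and we report no experiments. A natural next question is how much of the price can be recovered when a mixing rate is known.

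## References

de Heide, R. (2026). Dynamic e-closure for online hypotheses with any-time-valid evidence: closure principles and projective mergers. arXiv:2608.09927.

Fischer, L., Xu, Z. and Ramdas, A. (2025). An online generalization of the (e-)Benjamini–Hochberg procedure. Preprint.

Fisher, A. (2024). Online false discovery rate control for LORD++ and SAFFRON under positive, local dependence. *Biometrical Journal*.

Foster, D. and Stine, R. (2008). α-investing: a procedure for sequential control of expected false discoveries. *JRSS B*.

Gasparin, M., Wang, R. and Ramdas, A. (2025). Combining exchangeable p-values. *PNAS*.

Hao, Q., Zhou, K., Kong, F. and Wei, H. (2026). A regret perspective on online multiple testing. arXiv:2605.13916.

Javanmard, A. and Montanari, A. (2018). Online rules for control of false discovery rate and false discovery exceedance. *Annals of Statistics*.

Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Annals of Statistics*.

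Ramdas, A. and Manole, T. (2023). Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. Preprint.

Ramdas, A., Yang, F., Wainwright, M. and Jordan, M. (2017). Online control of the false discovery rate with decaying memory. *NeurIPS*.

Su, W. (2018). The FDR-linking theorem. Preprint.

Sun, L. and Wang, R. (2026). Admissibility and complete classes for false discovery rate control with e-values. arXiv:2607.14380.

Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *JRSS B*.

Wiener, N. (1939). The ergodic theorem. *Duke Mathematical Journal*.

Xu, Z., Fischer, L. and Ramdas, A. (2026). Improving online FDR procedures via online analogs of e-closure and compound e-values. arXiv:2603.24792.

Xu, Z. and Ramdas, A. (2022). Dynamic algorithms for online multiple testing. *MSML*.

Xu, Z. and Ramdas, A. (2023). More powerful multiple testing under dependence via randomization. Preprint.

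Xu, Z. and Ramdas, A. (2024). Online multiple testing with e-values. *AISTATS*.

Zrnic, T., Ramdas, A. and Jordan, M. (2021). Asynchronous online testing of multiple hypotheses. *JMLR*.

## Appendix A: Deferred proofs

### A.1 Proof of Proposition 1

Fix a path on which $E_i\le1$ infinitely often, and on which the frequency of $\{E_i>m\}$ converges to $\mathbb P(E_1>m)$ for every integer $m$. Almost every path qualifies. Suppose $|R_t|\ge rt$ infinitely often for some $r>0$.

Choose $m$ with $\mathbb P(E_1>m)<r(1-\delta)/2$. Then choose $n$ with $\delta(1+m\sum_{j>n}\gamma_j)<(1+\delta)/2$. Let $S$ consist of the first $n$ indices with $E_i\le1$, together with all later indices with $E_i\le m$.

For $S\cap[t]$, both bounds in (1) are less than $(1+\delta)/2$. But $S$ omits only $t\,\mathbb P(E_1>m)+o(t)$ indices of $[t]$. Hence $\mathrm{FDP}_S(R_t)>(1+\delta)/2$ for all large $t$ with $|R_t|\ge rt$, a contradiction. ∎

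### A.2 Proof of Theorem 5

Condition on $(E_t)$, $(Z_t)$ and $\mathcal N$, and write $\mathbb E_U$ for expectation over the coins. The rejection indicators are then independent Bernoulli$(x_t)$ variables. By Lemma 3 and (4),
$$
\nu_t\le\lambda M(\eta+S_{t-1})\ \text{ for all }t,\qquad
\nu_t\le\beta M(\eta+S_{t-1})\ \text{ if }S_{t-1}\le K. \tag{5}
$$
If $Y$ is a sum of independent Bernoulli variables with $\mathbb E[Y]=s$, then
$$
\mathbb E\frac1{1+Y}=\int_0^1\mathbb E[u^Y]\,du\le\int_0^1e^{-s(1-u)}\,du\le\frac1{1\vee s}. \tag{6}
$$

*Fixed times.* For $i\le t$, put $s_i=S_t-x_i$. The cap in (4) gives $x_i\le\eta(1+s_i)$, so $\eta+S_t\le(1+3\eta)(1\vee s_i)$. By (6) and (5),
$$
\mathbb E_U[\mathrm{FDP}_{\mathcal N}(R_t)]\le\sum_{i\in\mathcal N\cap[t]}\frac{x_i}{1\vee s_i}\le\frac{(1+3\eta)\nu_t}{\eta+S_t}\le(1+3\eta)\lambda M.
$$
The left side is also at most one, so (2) gives the first claim.

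For the second claim, call $t$ *early* if $S_{t-1}<K$ and *late* otherwise. The early times form an initial segment. We bound the supremum over each kind of time and add the bounds.

*Early times.* We have $\mathrm{FDP}_{\mathcal N}(R_t)\le\sum_{i\in\mathcal N\cap R_t}1/|R_i|$. Put $m_i=1\vee S_{i-1}$, which lies in $[1,K]$ for early $i$. By (6), the conditional mean of the supremum over early times is at most the sum of $x_i/m_i$ over early nulls.

For $u\in[1,K]$, the early indices with $m_i\le u$ form an initial segment. By (5), the $x_i$ of the nulls in this segment sum to at most $2\beta Mu$. Since
$$
\frac1{m_i}=\frac1K+\int_1^K\mathbf 1\{m_i\le u\}\,\frac{du}{u^2},
$$
the sum of $x_i/m_i$ is at most $2\beta M(1+\log K)$. The supremum is also at most one. By (2), early times contribute at most $\varphi(2\beta(1+\log K))$.

*Late times.* Let $V_t=|\mathcal N\cap R_t|$. Both
$$
\exp\{\eta V_t-(e^\eta-1)\nu_t\}\qquad\text{and}\qquad\exp\{-\eta|R_t|+(1-e^{-\eta})S_t\}
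$$
are nonnegative supermartingales that start at one. By Ville's inequality, each reaches $e^z$ with probability at most $e^{-z}$.

Let $\xi\ge0$ be the logarithm of the supremum of the first, so $\mathbb E_U[\xi]\le1$. Since $e^\eta-1\le\eta(1+\eta)$, we have $V_t\le(1+\eta)\nu_t+\xi/\eta$ for all $t$.

If $|R_t|<(1-\eta)S_t$ at a late time, then the second exceeds $e^{\eta^2K/2}$, because $1-e^{-\eta}\ge\eta-\eta^2/2$. Outside an event of probability $e^{-\eta^2K/2}$, every late time therefore satisfies
$$
\mathrm{FDP}_{\mathcal N}(R_t)\le\frac{(1+\eta)^2}{1-\eta}\lambda M+\frac{\xi}{\eta(1-\eta)K}\le(1+5\eta)\lambda M+\frac{2\xi}{\eta K}.
$$
Here we used (5), $S_t\ge K\ge1$ and $\eta\le1/4$. By (2), late times contribute at most
$$
\varphi((1+5\eta)\lambda)+\frac2{\eta K}+e^{-\eta^2K/2}\le\varphi((1+5\eta)\lambda)+\frac4{\eta^2K}.\qquad∎
$$

### A.3 Proof of Theorem 6

For $\kappa>0$, put $g_\kappa(a)=\mathbb E[\min\{\kappa,aE_1\}]$. The ratio $g_\kappa(a)/a$ is continuous and nonincreasing. It tends to $\mathbb E[E_1]$ as $a\downarrow0$ and to zero as $a\to\infty$.

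*Growth of the level.* Fix $c,\kappa,a$ with $c\,g_\kappa(a)>(1+\eta)a$. We claim that almost surely, if
$$
\Delta_{k+1}\ge c\sum_{t\in I_k}\min\{\kappa,a_kE_t\}\quad\text{for all large }k, \tag{7}
$$
then $a_k\ge a$ for all large $k$.

The ratio $n_k/\ell_k$ is bounded, so Birkhoff's ergodic theorem gives $\ell_k^{-1}\sum_{t\in I_k}\min\{\kappa,aE_t\}\to g_\kappa(a)$. Also $\ell_{k+1}/\ell_k\to1+\eta$. Put $u=a_k\wedge a$, and note that $\min\{\kappa,a_kE_t\}\ge(u/a)\min\{\kappa,aE_t\}$. It follows that, for some $\theta>0$ and all large $k$,
$$
\Delta_{k+1}\ge(1+\theta)\ell_{k+1}u.
$$
Let $u'=u(1+\theta\ell_{k+1}/n_{k+1})$. Then
$$
\ell_{k+1}u'+n_k(u'-a_k)_+\le\ell_{k+1}u'+n_k(u'-u)=(1+\theta)\ell_{k+1}u\le\Delta_{k+1}.
$$
Comparing with (3), and using $\ell_{k+1}/n_{k+1}\ge\eta/(1+\eta)$, we get
$$
a_{k+1}\ge u'\ge\Big(1+\frac{\theta\eta}{1+\eta}\Big)(a_k\wedge a).
$$
Every $a_k$ is positive. So the level grows geometrically until it reaches $a$, and then stays at least $a$. This proves the claim.

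*Part (i).* By (4), condition (7) always holds with $c=\beta$ and $\kappa=\eta$. Since $\beta\,\mathbb E[E_1]>1+\eta$, the claim applies for some small $a'>0$. Hence $x_t\ge\min\{\eta,a'E_t\}$ eventually, and $S_t\to\infty$.

Once $S_t\ge K\vee\eta^{-1}$, the cap is inactive and $w$ has slope $\lambda$. From then on, (7) holds with $c=\lambda$ and $\kappa=1$. A second use of the claim proves (i).

*Part (ii).* Since $\mathbb E[E_1]>(1+\eta)/\lambda$, continuity gives an $a>0$ with
$$
(1+\eta)/\lambda<g(a)/a<1/\lambda_0 .
$$
Let $\hat g_t(y)=t^{-1}\sum_{i\le t}\min\{1,yE_i\}$. For all large $t$, we have $\hat g_t(a)/a<1/\lambda_0$.

Suppose $R_t^{\lambda_0}$ is nonempty, and put $y=\lambda_0|R_t^{\lambda_0}|/t$. Each member $i$ has $yE_i\ge1$, so $\hat g_t(y)/y\ge1/\lambda_0$. This ratio is nonincreasing, so $y<a$ for large $t$. Each member then has $aE_i\ge1$. By (i), all but finitely many such indices are rejected, which proves tracking.

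The same monotonicity gives $\lambda_0\rho(\lambda_0)<a$, and so $g(a)\ge\rho(\lambda_0)$. The strong law for the coins gives $|R_t|-S_t=o(t)$. By (i) and the ergodic theorem, $\liminf_t|R_t|/t\ge g(a)\ge\rho(\lambda_0)$.

*The remaining case.* If $\beta=\lambda$ and $\lambda\,\mathbb E[E_1]\le1+\eta$, then $\lambda_0\mathbb E[E_1]<1$. This gives $\rho(\lambda_0)=0$. A nonempty $R_t^{\lambda_0}$ requires $t^{-1}\sum_{i\le t}E_i\ge1/\lambda_0$, which happens only finitely often. So (ii) holds in this case too. ∎

### A.4 Proof of Theorem 8

*Bursts.* For $b\in(0,1)$ and a large integer $T$, put $L=\lfloor bT\rfloor$. Let $\tau$ be uniform on $[T]$, and define
$$
\mathcal B=\{t\ge1:(\tau-t)\bmod T<L\}.
$$
The indicator of $\mathcal B$ is stationary, with mean $L/T\le b$. The *first burst* $\mathcal B\cap[\tau]$ consists of the last $L\wedge\tau$ times in $[\tau]$. As $T\to\infty$, the ratio $\tau/T$ becomes uniform on $(0,1)$, and
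$$
\mathbb E[(L\wedge\tau)/\tau]\to\varphi(b). \tag{8}
$$

*The i.i.d. stream.* Fix $b\in(\lambda_*,\lambda)$. Choose $\pi,\epsilon\in(0,1/4)$ so small that
$$
\lambda(1-\pi)>b,\qquad(1-2\pi)(1-\epsilon)\varphi(b)>\delta.
$$
Put $q=(1-\epsilon)\pi$ and $v=(1-\pi)/(bq)$. Let $W>v$ be a random variable with infinite mean. Under the law $Q$, an e-value equals $v$ with probability $q$, is a copy of $W$ with probability $\epsilon\pi$, and is zero otherwise.

Since $\lambda\pi v>1$, the set $R_t^\lambda$ eventually contains every positive entry of an i.i.d. $Q$ stream. The procedure therefore misses only $o(t)$ positive entries.

*The model.* Make each index non-null independently with probability $\pi$. Put $Z_t=v\,\mathbf 1\{t\in\mathcal B\}\,\zeta_t$, where the $\zeta_t$ are independent Bernoulli$(q/(1-\pi))$ variables. This sequence is stationary with mean at most one. Assign the e-values as follows.

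- A null has $E_t=Z_t$.
- A non-null $t\le\tau$ receives a fresh copy of $W$ with probability $\epsilon$. Otherwise it receives $v$ if $t\notin\mathcal B$, and zero if $t\in\mathcal B$.
- A non-null $t>\tau$ receives zero.

Given $\mathcal N$, this model is exactly stationary. Given $\tau$, and averaging over $\mathcal N$, the variables $E_1,\dots,E_\tau$ are i.i.d. with law $Q$.

*The error.* Condition on $\tau$, the e-values and the coins. An entry in $\mathcal B$ that equals $v$ is certainly null. A zero entry is non-null with probability at most $\pi/(1-\pi)\le2\pi$. Every other entry is positive and lies in $[\tau]$.

Let $Y$ count the positive entries in $[\tau]$. Let $A$ count the entries in the first burst that equal $v$ and belong to $R_\tau$. Then $R_T$ contains at least $A$ entries of the first two kinds, and at most $Y-A$ others. The conditional mean of $\mathrm{FDP}_{\mathcal N}(R_T)$ is thus at least $(1-2\pi)A/(Y\vee1)$.

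As $T\to\infty$, we have $Y=\pi\tau+o_P(T)$ and $A=q(L\wedge\tau)+o_P(T)$. By (8) and bounded convergence,
$$
\liminf_{T\to\infty}\mathbb E[\mathrm{FDP}_{\mathcal N}(R_T)]\ge(1-2\pi)(1-\epsilon)\varphi(b)>\delta.
$$
This expectation is an average over $\mathcal N$. So for large $T$, some deterministic null set gives FDR above $\delta$ at time $T$. ∎

### A.5 Proof of Theorem 9

Let $Q$ be the stated two-point law. Put
$$
v=8/\lambda,\qquad J=\lfloor\tfrac12\log_2(1/\lambda)\rfloor,\qquad p=2^J\lambda/8\le\sqrt\lambda/8,\qquad m=\lfloor1/(4p)\rfloor.
$$

*Time scales.* Any finite prefix of zeros has positive probability under $Q$. So the procedure also makes infinitely many discoveries, almost surely, on such a prefix followed by i.i.d. $Q$ entries.

Set $L_J=1$ and work downward from $j=J$. Choose $T_j\ge L_j$ so that, for every zero prefix of length at most $L_j$, the procedure makes $m$ discoveries by time $T_j$ with probability at least $1/2$. Then put $L_{j-1}=4JT_j$.

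*The model.* Let $G^{(1)},\dots,G^{(J)}$ be independent stationary binary sequences. The sequence $G^{(j)}$ is constant on blocks of length $L_j$, with a uniform phase and independent fair bits on the blocks. Put
$$
G_t=\prod_{j=1}^JG_t^{(j)},\qquad Z_t=vG_t\zeta_t,
$$
where the $\zeta_t$ are independent Bernoulli$(p)$ variables. Then $(Z_t)$ is stationary with mean $v2^{-J}p=1$.

Let $\mathcal A_j$ be the event that $j$ is the smallest index with $G_1^{(j)}=0$. These events are disjoint, and $\mathbb P(\mathcal A_j)=2^{-j}$. On $\mathcal A_j$, let $\sigma\le L_j$ be the last time in the first block of $G^{(j)}$. If no $\mathcal A_j$ occurs, put $\sigma=0$. In all cases $G_t=0$ for $t\le\sigma$.

Make each index null independently with probability $1/2$. A null has $E_t=Z_t$. A non-null $t\le\sigma$ receives zero. A non-null $t>\sigma$ receives $v$ with probability $1/2-pG_t$, and zero otherwise. Given $\mathcal N$, the model is exactly stationary.

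Given all the $G^{(j)}$, and averaging over $\mathcal N$, the stream consists of $\sigma$ zeros followed by i.i.d. $Q$ entries. So, given $\sigma$, the stream and the coins are independent of the $G^{(j)}$.

*The first $m$ discoveries.* Condition on the $G^{(j)}$, the stream and the coins. The events $\{t\in\mathcal N\}$ are then independent. By Bayes' rule, an entry equal to $v$ is null with probability $2pG_t$. A zero entry is null with probability at least $1/2$.

Define $G'_t=1$ for $t\le\sigma$ and $G'_t=G_t$ for $t>\sigma$. Every index $t$ is null with conditional probability at least $2pG'_t$.

Let $t_1<\dots<t_m$ be the first $m$ discovery times. We may couple the null indicators with independent Bernoulli$(2p)$ variables $\xi_k$ so that $\mathbf 1\{t_k\in\mathcal N\}\ge G'_{t_k}\xi_k$. A false $k$th discovery makes the FDP at least $1/k$. Hence
$$
\sup_t\mathrm{FDP}_{\mathcal N}(R_t)\ge\sum_{k\le m}\frac{G'_{t_k}}k\,\xi_k\prod_{i<k}(1-\xi_i),
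$$
because at most one summand is nonzero. Since $(1-2p)^{k-1}\ge1/2$ for $k\le m$, the right side has conditional mean at least $p\sum_{k\le m}G'_{t_k}/k$.

*Summing over scales.* Let $\mathcal C_j$ be the event that the first blocks of $G^{(1)},\dots,G^{(j-1)}$ all cover $[T_j]$. A union bound gives $\mathbb P(\mathcal C_j\mid\mathcal A_j)\ge3/4$.

Condition on $\mathcal A_j$, $\mathcal C_j$ and $\sigma$. For $\sigma<t\le T_j$, the first $j-1$ factors of $G_t$ equal one, and the other factors are independent fair bits. So $G'_t$ has conditional mean at least $2^{j-J-1}$ for every $t\le T_j$. The discovery times are conditionally independent of $(G'_t)$, and $t_m\le T_j$ with probability at least $1/2$.

The event $\mathcal A_j$ therefore contributes at least
$$
2^{-j}\cdot\frac34\cdot\frac12\cdot p\,2^{j-J-1}h_m=\frac3{128}\lambda h_m
$$
to the SupFDR. We have $J\ge\frac14\log_2(1/\lambda)$ and $h_m\ge\log(m+1)\ge\frac12\log(1/\lambda)$. Summing over $j\in[J]$ gives at least $\lambda\log^2(1/\lambda)/250$. This is an average over $\mathcal N$, so some deterministic null set attains it. ∎

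### A.6 Proof of Proposition 10

We may assume $r>0$. Fix $a>\lambda\rho(\lambda)$, so that $g(a)<a/\lambda$. Take the bursts of Appendix A.4 with $b=\lambda$, independent of the stream and the coins. Leave the stream unchanged, and define
$$
\mathcal N=\{t\in\mathcal B:E_t\le1/a\},\qquad Z_t=E_t\mathbf 1\{t\in\mathcal N\}.
$$
The sequence $(Z_t)$ is stationary, with mean at most $\lambda g(a)/a<1$. So the nulls are stationarily dominated.

As $T\to\infty$, we have $|R_\tau|=r\tau+o_P(T)$. The first burst contains $r(L\wedge\tau)+o_P(T)$ discoveries. Since $\mathbb P(E_1>1/a)\le g(a)$, at most $g(a)(L\wedge\tau)+o_P(T)$ of them are non-null.

The SupFDR is at least $\mathbb E[\mathrm{FDP}_{\mathcal N}(R_\tau)]$, so (8) gives
$$
\delta\ge\big(1-g(a)/r\big)\varphi(\lambda).
$$
Let $a\downarrow\lambda\rho(\lambda)$, so that $g(a)\to\rho(\lambda)$, and rearrange. ∎
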